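\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\textup{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=17pt

\title[A short proof of extreme biases]{A short proof of extreme biases in prime number races with many contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming GRH and LI, Ford, Harper and Lamzouri showed that a prime number race between $n$ residue classes modulo $q$ can be biased, in either direction, by a factor $\exp(c\min\{n,\varphi(q)^{1/50}\}/\log q)$. We give a short proof of their theorem, which also replaces $\varphi(q)^{1/50}$ by $\varphi(q)/\log^{13}q$.

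The proof averages over the choice of contestants. This removes the need for a high-dimensional Gaussian approximation: the one-dimensional Berry--Esseen theorem and the Gaussian concentration inequality are enough.
\end{abstract}

\maketitle

\section{Introduction}

For integers $q\ge 3$ and $2\le n\le\varphi(q)$, write $\cA_n(q)$ for the set of $n$-tuples of distinct reduced residues modulo $q$, and let $\pi(x;q,a)$ count the primes $p\le x$ in the class $a$ modulo $q$. The Shanks--R\'enyi prime number race asks how often a given tuple $(a_1,\dots,a_n)\in\cA_n(q)$ satisfies
\begin{equation}\label{ordering}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_n).
\end{equation}
The usual hypotheses are the Generalized Riemann Hypothesis (GRH), and the linear independence over $\mathbb{Q}$ of the nonnegative ordinates of the nontrivial zeros of primitive Dirichlet $L$-functions (LI). Under these, Rubinstein and Sarnak \cite{RS} showed that the set of $x\ge2$ satisfying \eqref{ordering} has a positive logarithmic density $\delta(q;a_1,\dots,a_n)$. They also showed that this density tends to $1/n!$ if $n$ is fixed and $q\to\infty$.

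Feuerverger and Martin \cite{FeM} asked what happens when $n$ grows with $q$, and Ford and Lamzouri conjectured that large biases first appear at $n=(\log q)^{1+o(1)}$. Below this threshold, $\delta(q;a_1,\dots,a_n)\sim 1/n!$ was proved by Lamzouri \cite{La1} for $n=o(\sqrt{\log q})$, and by Harper and Lamzouri \cite{HL} for $n=o(\log q/(\log\log q)^4)$. The latter paper also found races that remain biased when $n\ge\varphi(q)^{\eps}$. The conjecture was then settled by the following result \cite[Theorem 1.2]{FHL}.

\begin{thm}[Ford, Harper and Lamzouri]\label{fhl}
Assume GRH and LI. Let $n\le\varphi(q)$ be sufficiently large, and put $M=\min\{n,\varphi(q)^{1/50}\}$. Then $\cA_n(q)$ contains tuples $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ with
\begin{equation}\label{bias}
\begin{aligned}
\delta(q;a_1,\dots,a_n)&\le\exp\Big(-\frac{M}{C\log q}\Big)\frac1{n!},\\
\delta(q;b_1,\dots,b_n)&\ge\exp\Big(\frac{M}{C\log q}\Big)\frac1{n!},
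\end{aligned}
\end{equation}
where $C>0$ is an absolute constant.
\end{thm}

The proof in \cite{FHL}, which is the only one we know of, rests on a multi-dimensional Gaussian approximation. So does later work on analogous races, such as that of Leung \cite{Leu}. Our purpose is to give a simpler proof. It yields a stronger statement at no extra cost.

\begin{thm}\label{main}
Assume GRH and LI. Let $q$ be sufficiently large, let $5\le n\le\varphi(q)$, and put
$$M=\min\Big\{n,\frac{\varphi(q)}{\log^{13}q}\Big\}.$$
Then $\cA_n(q)$ contains tuples satisfying \eqref{bias}, with an absolute constant $C>0$.
\end{thm}

This contains Theorem \ref{fhl}, since $q$ is large whenever $n$ is, and then $\varphi(q)^{1/50}\le\varphi(q)/\log^{13}q$. We have not tried to optimise the exponent $13$.

As in \cite{HL,FHL}, we pass through an auxiliary race. In ours, a single contestant $z$ divides the others into two equal groups. For $(a_1,\dots,a_m,z,b_1,\dots,b_m)\in\cA_{2m+1}(q)$, let $\delta^*(q;\mathbf a,z,\mathbf b)$ be the logarithmic density of the set of $x\ge 2$ for which
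\begin{equation}\label{aux}
\min_{1\le i\le m}\pi(x;q,a_i)>\pi(x;q,z)>\max_{1\le i\le m}\pi(x;q,b_i).
\end{equation}
In a fair race this density would be
$$\beta_m:=\frac{m!^2}{(2m+1)!}=\int_0^1\big(u(1-u)\big)^m\,du.$$

\begin{thm}\label{auxthm}
Assume GRH and LI. There is an absolute constant $c_0>0$ such that, if $q$ is sufficiently large and $m$ is even with $2\le m\le\varphi(q)/\log^{13}q$, then
$$\min\delta^*(q;\mathbf a,z,\mathbf b)\le e^{-c_0m/\log q}\beta_m
\quad\text{and}\quad
\max\delta^*(q;\mathbf a,z,\mathbf b)\ge e^{c_0m/\log q}\beta_m,$$
the minimum and maximum being over $\cA_{2m+1}(q)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{auxthm}]
Let $m$ be the largest even integer with $2m+1\le M$. Then $m\ge2$ and $M<2m+5<5m$. Take either of the tuples supplied by Theorem \ref{auxthm}, and adjoin any $n-2m-1$ further reduced residues. Exactly $\beta_m n!$ orderings of these $n$ classes are compatible with \eqref{aux}. Ties have density zero (see section \ref{prelim}), so the densities of these orderings add up to $\delta^*$. Hence one of them is at most $\delta^*/(\beta_m n!)$, and one is at least this. This gives \eqref{bias} with $C=5/c_0$.
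\end{proof}

Let us describe the argument, beginning with what it owes to earlier work. The bias comes from a negative correlation, of size about $(\log 2)/\log q$, between the classes $a$ and $-a$. This correlation appears in the work of Fiorilli and Martin \cite{FiM} and Lamzouri \cite{La2}, and was exploited in \cite{HL,FHL}. From those two papers we also take the principle that an ordering is penalised when it places $a$ and $-a$ on the same side of the field, and favoured when it places them on opposite sides.

The difficulty is that the densities involved are exponentially small. Ford, Harper and Lamzouri meet it by constructing one special tuple whose other correlations are negligible. They then prove an $n$-dimensional Gaussian approximation with a relative error term, and analyse the resulting $n$-dimensional integrals.

We instead rank all $\varphi(q)$ classes first, and choose the contestants afterwards. Once the ranking and $z$ are fixed, the number of ways to choose $m$ pairs $\pm a$ that straddle $z$ is essentially the $m$-th power of the number of ways to choose one. So we need only count single pairs, to a relative accuracy $o(1/\log q)$. The expected count involves just two classes at a time, and the Berry--Esseen theorem evaluates it. Orthogonality of characters shows that a smoothed version of the count is a Lipschitz function of the underlying random variables, so it is strongly concentrated. What remains is a perturbation of the integral for $\beta_m$, which we treat for all $m$ at once.

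No correlation other than that between $a$ and $-a$ has to be estimated, and no result of \cite{FHL} is used. The auxiliary races of \cite[Theorem 1.3]{FHL} are different from ours, and we do not reprove that theorem.

\subsection{Notation}
From now on we assume GRH and LI, and that $q$ is sufficiently large. We put
$$N:=\varphi(q),\qquad w:=(\log q)^{-3}.$$
Implied constants and the positive constants $c_0,c_1,c_2$ are absolute, and $o(\cdot)$ refers to $q\to\infty$, uniformly in all other parameters. The letters $a,b,z$ denote reduced residues modulo $q$, and $\chi$ runs over the non-principal characters modulo $q$. We write $\Phi$ for the standard normal distribution function, and $x_+=\max\{x,0\}$.

\section{Preliminaries on the random model, and probabilistic tools}\label{prelim}

Let $\gamma_\chi$ run over the positive ordinates of the nontrivial zeros of $L(s,\chi)$. Attach to all these ordinates independent random variables $U(\gamma_\chi)$, uniform on the unit circle. Put
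$$Y_\chi:=2\sum_{\gamma_\chi}\frac{U(\gamma_\chi)}{\sqrt{\frac14+\gamma_\chi^2}},\qquad
V(\chi):=2\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2},\qquad
\sigma^2:=\sum_\chi V(\chi).$$
The series for $Y_\chi$ converges almost surely and in $L^2$, and $\re(\chi(a)Y_\chi)$ has mean zero and variance $V(\chi)$. Define
$$X(a):=\frac1\sigma\Big(-C_q(a)+\re\sum_\chi\chi(a)Y_\chi\Big),$$
where $C_q(a):=-1+\#\{b:b^2\equiv a\bmod q\}$, so that $|C_q(a)|\le q^{o(1)}$.

Rubinstein and Sarnak \cite{RS} (see also \cite[section 2]{HL}) showed that $(X(a))_a$ has the same law as the limiting logarithmic distribution of the vector
$$\Big(\frac{\log x}{\sigma\sqrt x}\big(\varphi(q)\pi(x;q,a)-\pi(x)\big)\Big)_a .$$
If $a\ne b$ then $\chi(a)\neq\chi(b)$ for some $\chi$, so one of the independent summands of $X(a)-X(b)$ has no atoms. Thus ties have probability zero. Consequently, any system of strict inequalities between the $\pi(x;q,a)$ has logarithmic density equal to the probability of the same inequalities between the $X(a)$.

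The only further arithmetic information we need is
\begin{equation}\label{arith}
\begin{gathered}
V(\chi)\ll\log q,\qquad \sigma^2\sim N\log q,\\
\sum_\chi\chi(-1)V(\chi)=-N\log2+O(\log^2q).
\end{gathered}
\end{equation}
These estimates come from \cite[Lemma 3.1 and Proposition 6.1]{La2}, and are also inputs to \cite{FHL}. They are recorded in \cite[Lemmas 2.1 and 2.2]{HL}, where the last sum is called $B_q(1,-1)$. They show that
$$\kappa:=-\frac1{\sigma^2}\sum_\chi\chi(-1)V(\chi)\sim\frac{\log2}{\log q}.$$

We shall use three classical facts from probability.

\smallskip
\emph{The Berry--Esseen theorem} \cite[section XVI.5]{Fe}. Let $S$ be a sum of independent real random variables with mean zero, each bounded in absolute value by $B$. If $S$ has variance $\tau^2>0$, then $\p(S\le t)=\Phi(t/\tau)+O(B/\tau)$ for all $t$. Passing to the limit, the same holds for infinite sums of finite variance.

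\smallskip
\emph{Gaussian concentration} \cite[Theorem 5.6]{BLM}. Let $g$ be a standard normal vector in $\RR^k$, and let $F:\RR^k\to\RR$ be $K$-Lipschitz for the Euclidean norm. Then $\p(|F(g)-\ex F(g)|>r)\le2\exp(-r^2/(2K^2))$ for all $r>0$.

\smallskip
\emph{Plackett's identity} \cite{Pl}. The derivative of the standard bivariate normal distribution function with respect to the correlation is the bivariate density. Thus, if $W_1,W_2$ are jointly normal with mean $0$, variance $1$ and correlation $-\kappa$, then
\begin{equation}\label{plackett}
\p(\max\{W_1,W_2\}\le t)=\Phi(t)^2-d(t),\quad\text{where}\quad
d(t):=\frac1{2\pi}\int_0^\kappa\frac{e^{-t^2/(1-\rho)}}{\sqrt{1-\rho^2}}\,d\rho.
\end{equation}
The function $d(t)$ is positive and decreases as $|t|$ grows. For the rest of the paper we set
$$\eps:=d(2)\asymp\frac1{\log q}.$$

\section{Gaussian approximation and concentration}

In this section we estimate how many classes, and how many pairs $\pm a$, lie below a given level. We begin with a single pair.

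\begin{lem}\label{onepair}
Uniformly in $a$ and in $t\in\RR$, we have
\begin{align*}
\p(X(a)\le t)&=\Phi(t)+O(q^{-1/3}),\\
\p(\max\{X(a),X(-a)\}\le t)&=\Phi(t)^2-d(t)+O(q^{-1/3}).
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{onepair}]
Separating the even characters from the odd ones, write
$$X(\pm a)=-C_q(\pm a)/\sigma+S_0\pm S_1.$$
Here $S_0$ and $S_1$ are independent, with variances $(1-\kappa)/2$ and $(1+\kappa)/2$. Each is a sum of independent mean zero terms bounded by $4/\sigma$.

When one of $S_0,S_1$ is held fixed, each event in the lemma says that the other lies in an interval. So the Berry--Esseen theorem lets us replace first $S_0$, and then $S_1$, by independent normal variables with the same means and variances, at a cost $O(1/\sigma)$. The pair $(S_0+S_1,S_0-S_1)$ then has the law of $(W_1,W_2)$. Since $W_1$ and $W_2$ have bounded densities, removing the shifts $C_q(\pm a)/\sigma$ costs $O(q^{-1/3})$. Now apply \eqref{plackett}.
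\end{proof}

Next we show that the observed proportions are very likely to be close to these probabilities. We transfer concentration from normal to uniform variables by means of $\Phi$, which is a standard device (see \cite[Chapter 2]{Led}).

\begin{lem}\label{conc}
Fix $t\in\RR$, and let $T:=\{a:X(a)\le t\}$. Outside an event of probability at most $8\exp(-c_1w^4N)$, we have
$$\frac{|T|}N=\Phi(t)+O(w),\qquad\frac{|T\cap(-T)|}N=\Phi(t)^2-d(t)+O(w).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{conc}]
We may take $U(\gamma_\chi)=\exp(2\pi i\,\Phi(g_{\gamma_\chi}))$, where the $g_{\gamma_\chi}$ are independent standard normal variables. This is an $O(1)$-Lipschitz function of $g_{\gamma_\chi}$. For the moment, truncate every $Y_\chi$ to $\gamma_\chi\le H$, so that the $X(a)$ are functions of a finite vector $g$. Let primes denote values at a second vector $g'$. By orthogonality of characters, the Cauchy--Schwarz inequality and \eqref{arith},
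\begin{align*}
\sum_a|X(a)-X'(a)|^2&\le\frac N{\sigma^2}\sum_\chi|Y_\chi-Y_\chi'|^2\\
&\ll\frac N{\sigma^2}\sum_\chi V(\chi)\sum_{\gamma_\chi\le H}|g_{\gamma_\chi}-g'_{\gamma_\chi}|^2\ll\|g-g'\|^2.
\end{align*}

Let $f:\RR\to[0,1]$ be $(1/w)$-Lipschitz, and put $F:=\frac1N\sum_af(\max\{X(a),X(-a)\})$. By Cauchy--Schwarz again,
$$|F-F'|\le\frac2{wN}\sum_a|X(a)-X'(a)|\ll\frac{\|g-g'\|}{w\sqrt N}.$$
Gaussian concentration therefore gives
\begin{equation}\label{Fconc}
\p(|F-\ex F|>w)\le2\exp(-c_1w^4N).
\end{equation}
As $H\to\infty$, the bounded variable $F$ converges almost surely. So by Fatou's lemma, \eqref{Fconc} also holds without the truncation.

Now take $f$ equal to $1$ on $(-\infty,t]$, equal to $0$ on $[t+w,\infty)$, and linear in between. Then $|T\cap(-T)|/N\le F$. Moreover $\ex F\le\Phi(t)^2-d(t)+O(w)$ by Lemma \ref{onepair}, because moving $t$ by $w$ changes the probability in \eqref{plackett} by $O(w)$. With \eqref{Fconc}, this gives the upper bound for $|T\cap(-T)|$. Translating $f$ to the left by $w$ gives the lower bound. The two bounds for $|T|$ follow in the same way, with $X(a)$ in place of the maximum.
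\end{proof}

\section{Proof of Theorem \ref{auxthm}: the typical ranking}

List all the reduced residues as $z_1,\dots,z_N$, in the random order for which $X(z_1)<\dots<X(z_N)$. The number of pairs $\pm b$ that straddle $z_j$ is
$$s_j:=\#\{b:X(b)<X(z_j)<X(-b)\}.$$
We rescale it by setting $s(u):=s_{\lceil uN\rceil}/N$ for $0<u<1$. Since $s_j\le\min\{j-1,N-j\}$, we always have
\begin{equation}\label{trivial}
0\le s(u)\le\min\{u,1-u\}\le 2u(1-u).
\end{equation}
For a uniformly random ranking, $s(u)$ would be close to $u(1-u)$. In the prime number race it is slightly larger.

\begin{pro}\label{typical}
Outside an event of probability $\eta\le\exp(-c_2N/\log^{12}q)$, we have
$$s(u)\ge u(1-u)+\eps\,\mathbf 1_{[1/8,7/8]}(u)-O(w)\qquad\text{for all }0<u<1.$$
\end{pro}

\begin{proof}[Proof of Proposition \ref{typical}]
Define $t_j$ by $\Phi(t_j)=j/(N+1)$, and apply Lemma \ref{conc} at each of $t_1,\dots,t_N$. The union of the exceptional events has probability at most $8N\exp(-c_1w^4N)$, which is acceptable. Suppose that none of them occurs.

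Given $u$, put $j=\lceil uN\rceil$ and $T=\{a:X(a)\le t_j\}$. Note that $|\Phi(t_j)-u|\le1/N$. The set $T$ is an initial segment of the ranking, of length $j+O(wN)$. Hence it differs in $O(wN)$ elements from both $\{z_1,\dots,z_{j-1}\}$ and $\{z_1,\dots,z_j\}$. Now $s_j$ counts those $b$ in the first of these sets for which $-b$ is not in the second. Therefore
$$s(u)=\frac{|T|-|T\cap(-T)|}N+O(w)=u(1-u)+d(t_j)+O(w).$$
We always have $d(t_j)>0$. If $1/8\le u\le7/8$ then $|t_j|\le2$, and so $d(t_j)\ge\eps$.
\end{proof}

\section{Proof of Theorem \ref{auxthm}: averaging over the contestants}

\subsection{Two families of tuples}
The sum of $\delta^*$ over a family of tuples is the expected number of its members satisfying
\begin{equation}\label{event}
\min_iX(a_i)>X(z)>\max_iX(b_i).
\end{equation}
We apply this to two families in $\cA_{2m+1}(q)$.

First take the tuples with $a_i=-b_i$ for all $i$. There are at most $N^{m+1}$ of them. For a given ranking, the number with $z=z_j$ that satisfy \eqref{event} is $s_j(s_j-1)\cdots(s_j-m+1)\ge(s_j-m)_+^m$. Summing over $j$, we obtain
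\begin{equation}\label{large}
\max\delta^*\ge\ex\int_0^1\Big(s(u)-\frac mN\Big)_+^m\,du.
\end{equation}

Next take the tuples with $a_{2i}=-a_{2i-1}$ and $b_{2i}=-b_{2i-1}$ for $1\le i\le m/2$. There are $N(N-2)\cdots(N-2m)\ge N(N-2m)^m$ of them. At most $j-1-s_j$ classes lie below $z_j$ together with their negatives, and at most $N-j-s_j$ lie above $z_j$ together with their negatives. So at most $\big((j-1-s_j)(N-j-s_j)\big)^{m/2}$ tuples with $z=z_j$ satisfy \eqref{event}. Since $j-1\le uN\le j$ when $j=\lceil uN\rceil$, summing over $j$ gives
\begin{equation}\label{small}
\min\delta^*\le\Big(1-\frac{2m}N\Big)^{-m}\,\ex\int_0^1\Big(\big(u-s(u)\big)\big(1-u-s(u)\big)\Big)^{m/2}du.
\end{equation}

\subsection{Comparison with a parabola}
Write $y=1-2u$ and $v=u(1-u)=(1-y^2)/4$. For $\lambda>0$, consider the rescaled parabola $p_\lambda(u):=\lambda(1-\lambda y^2)/4$. A linear change of variable gives
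\begin{equation}\label{scaling}
\int_{\RR}p_\lambda(u)_+^m\,du=\lambda^{m-1/2}\beta_m.
\end{equation}
Also, for $0<u<1$,
\begin{equation}\label{taylor}
p_{e^{\pm\eps}}(u)=v\pm\frac\eps4(1-2y^2)+O(\eps^2).
\end{equation}

Suppose that the conclusion of Proposition \ref{typical} holds, and put $D=s(u)-v$. Then $D\ge-O(w)$. Furthermore, $\frac14(1-2y^2)+\frac1{32}$ is always less than $1$, and is negative when $u\notin[1/8,7/8]$. Hence
\begin{equation}\label{excess}
D\ge\frac\eps4(1-2y^2)+\frac\eps{32}-O(w).
\end{equation}
The quantities $\eps^2$, $\sqrt w$ and $m/N$ are all $o(\eps)$, so the term $\eps/32$ absorbs errors of these sizes. Comparing \eqref{taylor} with \eqref{excess}, we find that
\begin{equation}\label{lower}
s(u)-\frac mN\ge p_{e^\eps}(u).
\end{equation}
For the integrand in \eqref{small}, we have
\begin{align*}
\big(u-s(u)\big)\big(1-u-s(u)\big)&=(u^2-D)\big((1-u)^2-D\big)\\
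&=(v-D)^2-Dy^2\le(v-D)^2+O(w).
\end{align*}
Here $v-D\ge0$ by \eqref{trivial}. So \eqref{taylor} and \eqref{excess} also give
\begin{equation}\label{upper}
\sqrt{\big(u-s(u)\big)\big(1-u-s(u)\big)}\le v-D+O(\sqrt w)\le p_{e^{-\eps}}(u).
\end{equation}

\subsection{The conclusion}
Since $m\le N/\log^{13}q$, the exceptional probability in Proposition \ref{typical} satisfies $\eta e^{3m}=o(\eps)$. Since $m\ge2$, we have $m-\frac12\ge\frac34m$.

Insert \eqref{lower} in \eqref{large}, discarding the exceptional event. The parabola $p_{e^\eps}$ is negative outside $(0,1)$, so \eqref{scaling} yields
$$\max\delta^*\ge(1-\eta)e^{\eps(m-1/2)}\beta_m\ge e^{\eps m/2}\beta_m.$$

Similarly, insert \eqref{upper} in \eqref{small}, bounding the integrand by $1$ on the exceptional event. By \eqref{scaling},
$$\min\delta^*\le\Big(1-\frac{2m}N\Big)^{-m}\big(e^{-\eps(m-1/2)}\beta_m+\eta\big).$$
The first factor is $e^{o(\eps m)}$. As $\beta_m\ge4^{-m}/(2m+1)\ge12^{-m}$, we have $e^{-\eps(m-1/2)}\beta_m\ge e^{-3m}$, so the term $\eta$ contributes a factor $1+o(\eps)$. Hence
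$$\min\delta^*\le e^{-\eps(m-1/2)+o(\eps m)}\beta_m\le e^{-\eps m/2}\beta_m.$$
Since $\eps\asymp1/\log q$, Theorem \ref{auxthm} follows. \qed

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities: a nonasymptotic theory of independence}. Oxford University Press, 2013.

\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications, Vol.~II}. Second edition, Wiley, 1971.

\bibitem{FeM} A. Feuerverger and G. Martin, \emph{Biases in the Shanks--R\'enyi prime number race}. Experiment. Math. 9 (2000), 535--570.

\bibitem{FiM} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}. J. Reine Angew. Math. 676 (2013), 121--212.

\bibitem{FHL} K. Ford, A. J. Harper and Y. Lamzouri, \emph{Extreme biases in prime number races with many contestants}. Math. Ann. 374 (2019), 517--551. Numbering as in arXiv:1711.08539.

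\bibitem{HL} A. J. Harper and Y. Lamzouri, \emph{Orderings of weakly correlated random variables, and prime number races with many contestants}. Probab. Theory Related Fields 170 (2018), 961--1010. Numbering as in arXiv:1509.07188.

\bibitem{La1} Y. Lamzouri, \emph{The Shanks--R\'enyi prime number race with many contestants}. Math. Res. Lett. 19 (2012), 649--666.

\bibitem{La2} Y. Lamzouri, \emph{Prime number races with three or more competitors}. Math. Ann. 356 (2013), 1117--1162. Numbering as in arXiv:1101.0836.

\bibitem{Led} M. Ledoux, \emph{The concentration of measure phenomenon}. Mathematical Surveys and Monographs 89, American Mathematical Society, 2001.

\bibitem{Leu} S.-K. Leung, \emph{Joint distribution of primes in multiple short intervals}. arXiv:2401.04000.

\bibitem{Pl} R. L. Plackett, \emph{A reduction formula for normal multivariate integrals}. Biometrika 41 (1954), 351--360.

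\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}. Experiment. Math. 3 (1994), 173--197.

\end{thebibliography}

\end{document}
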